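# A short proof of the stability of stratified states for the three-dimensional rotating primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Luo, Mao and Wang proved that stably stratified equilibria of the viscous rotating primitive equations without density diffusion are stable in $H^4$, with decay rate $(1+t)^{-1}$. We give a short, self-contained proof of their theorem, including local existence and uniqueness. The global estimate reduces to three elementary inequalities and one application of Gronwall's lemma. The proof needs only an $H^5$ background profile instead of a $C^6$ one, which answers a question left open in their paper.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb T^2=(\mathbb R/2\pi l\mathbb Z)^2$ and $\Omega=\mathbb T^2\times(0,1)$, with coordinates $(x_1,x_2,z)$. The subscript $h$ refers to the horizontal variables. We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. The horizontal mean of $\phi$ is $\bar\phi$, and $\tilde\phi=\phi-\bar\phi$. Set
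$$
I\phi=\int_0^z\phi\,\mathrm dz',\qquad V=\Big\{u\in H^1_0(\Omega)^2:\ \operatorname{div}_h\int_0^1u\,\mathrm dz=0\Big\}.
$$

Fix $\mu,g>0$, $f\in\mathbb R$ and a profile $\rho_s(z)$. The density is $\rho=\rho_s+\theta$. The velocity is $U=(v,w)$ with $w=-I\operatorname{div}_hv$, and $v^\perp=(-v_2,v_1)$. The equations are
$$
\begin{gathered}
\rho_t+U\cdot\nabla\rho=0,\qquad \rho\,(v_t+U\cdot\nabla v+fv^\perp)-\mu\Delta v+\nabla_hq=0,\\
\partial_zq=-g\theta,\qquad v(t)\in V .
\end{gathered}\tag{1.1}
$$
Thus $q=P-gI\theta$, where $P$ is independent of $z$ and is normalized to have mean zero.

Take data $\theta_0\in H^4\cap H^2_0$ and $v_0\in H^4\cap V$ with $\rho_0=\rho_s+\theta_0>0$. The condition $\theta_0\in H_0^2$ means $\theta_0=\partial_z\theta_0=0$ on $\partial\Omega$. The equations prescribe the initial value of $v_t$:
$$
y_0=\rho_0^{-1}(\mu\Delta v_0+F_0-\nabla_hP_0),\qquad F_0=gI\nabla_h\theta_0-\rho_0(U_0\cdot\nabla v_0+fv_0^\perp).\tag{1.2}
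$$
Here $P_0$ is determined by $\operatorname{div}_h\int_0^1y_0\,\mathrm dz=0$, that is, by
$$
\operatorname{div}_h\Big[\Big(\int_0^1\rho_0^{-1}\mathrm dz\Big)\nabla_hP_0\Big]=\operatorname{div}_h\int_0^1\rho_0^{-1}(\mu\Delta v_0+F_0)\,\mathrm dz .\tag{1.3}
$$
We call the data *admissible* if $y_0=0$ on $\partial\Omega$. This is the compatibility condition of [1], namely $\nabla_hq(0)=\mu\partial_z^2v_0$ on $\partial\Omega$. Put
$$N=\|\theta_0\|_4+\|v_0\|_4 .$$

**Theorem 1.** *Let $\rho_s\in H^5(0,1)$ satisfy $\min\rho_s>0$ and $\max\rho_s'<0$. There are $\varepsilon_0,C>0$, depending only on $\rho_s,\mu,g,f,l$, with the following property. For all admissible data with $N\le\varepsilon_0$, problem (1.1) has a unique global classical solution. It satisfies $\theta=\partial_z\theta=0$ on $\partial\Omega$ for all $t\ge0$, and*
$$
\sup_{t\ge0}\big(\|\theta\|_4^2+\|v\|_4^2\big)+\int_0^\infty\|v\|_5^2\,\mathrm dt\le CN^2,\tag{1.4}
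$$
$$
\|\tilde\theta\|+\|\nabla_h\theta\|+\|v\|_2+\|v_t\|+\|v_{tt}\|\le \frac{CN}{1+t}\qquad(t\ge0).\tag{1.5}
$$
*Moreover, for each solution the left side of (1.5) is $o(1/t)$ as $t\to\infty$.*

Uniqueness holds among all solutions for which $(\theta,v)$ is Lipschitz on $[0,T]\times\overline\Omega$ for every $T$. This contains the uniqueness class of [1].

### 1.2 Previous work

For $\rho_s\in C^6$, and without its last sentence, Theorem 1 is the main theorem of Fan, Luo, Mao and Wang [1, Theorem 1.1]. Theirs is the only proof I know of. It occupies Sections 2–6 and Appendix A of [1]. It uses negative fractional powers of the degenerate operator $\Delta\partial_z^2$, product estimates for those powers, and a five-stage hierarchy of high-order estimates. Its density estimate needs three multipliers, a corrected energy, and a long case analysis of the transport terms.

Luo and Wang [2] treat the two-dimensional non-rotating primitive equations, with an affine profile and no boundary. For the two-dimensional Stokes–transport system in a channel, stability with rate $(1+t)^{-1}$ is due to Dalibard, Guillod and Leblond [3]. Park [4] lowered the regularity required there to $H^4$. These results do not cover (1.1).

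### 1.3 What is new

The main contribution is the proof, which rests on three points.

1. We weight the density energies by $1/b$, where $b=-\partial_z\rho$ is the actual stratification rather than the background one. The troublesome term $\partial^\alpha w\,\partial_z\theta$ then belongs to the principal part. The whole remaining commutator is bounded in $L^1_tL^2_x$ by Hölder's and Sobolev's inequalities, with no integration by parts.
2. We use no low-order dissipation for the density, and hence no inverse of $\Delta\partial_z^2$. Instead, a one-line identity bounds the low-order energy by the product of a low-order and a high-order dissipation norm of the velocity.
3. That bound is linear in the energy. One time-weighted functional therefore gives boundedness and decay together. It also absorbs the inertial and Coriolis terms without a corrector.

The statement improves on [1] in two ways. The hypothesis $\rho_s\in H^5$ covers $\rho_s\in C^5$, a case left open in [1, Remark 6.5]. The $o(1/t)$ decay of each solution is also new. It is consistent with [1, Theorem 1.4], which shows that (1.5) cannot be improved uniformly in the data.

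Several ingredients are borrowed.

- The weight $1/b$ is used in [2].
- Interpolating the energy against a time-integrable top-order norm is an idea used in [4].
- Coupling a decaying low tier to a bounded high tier is the method of Guo and Tice [5].
- From [1] I keep the solution class, the outline of the local theory, the treatment of $\bar v$, the interpolation idea for $\nabla U$, and the operators $\Delta_h^2$ and $\Delta\partial_z^2$ with identity (3.2). The mechanism behind that identity is credited in [1] to Dong, Li and Sun.

No result of [1]–[5] is used below. Corollary 6 recovers the convergence of the density to its rearrangement. The other results of [1], on finer asymptotics, optimality and instability, are not treated here.

## 2. Preliminaries

The substitution $t=g^{-1/2}t'$, $v=g^{1/2}v'$, $\rho=\mu g^{-1/2}\rho'$, $q=\mu g^{1/2}q'$, $f=g^{1/2}f'$ reduces the problem to $\mu=g=1$, which we assume from now on. The constants $c,C$ and those implicit in $\lesssim$ depend only on $\rho_s,f,l$, and never on the length $T$ of the time interval. We write
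$$
D_t=\partial_t+U\cdot\nabla,\qquad \Lambda=(1-\Delta_h)^{1/2},\qquad \|\nabla_h^mu\|=\|(-\Delta_h)^{m/2}u\|,
$$
and $L^pH^s=L^p(0,T;H^s)$, $CH^s=C([0,T];H^s)$.

### 2.1 Textbook facts

We use the Sobolev, Poincaré and interpolation inequalities freely. In particular,
$$
\|\phi\psi\|\lesssim\|\phi\|_1\|\psi\|_1,\qquad \|\phi\psi\|_j\lesssim\|\phi\|_m\|\psi\|_j\quad(m\ge2,\ 0\le j\le m).\tag{2.1}
$$

**Traces in time** [6, Chapter 1]. Let $m\ge1$. If $u\in L^2H^{m+1}$ and $u_t\in L^2H^{m-1}$, then $u\in CH^m$ and
$$
\sup_{[0,T]}\|u\|_m^2\lesssim\|u(0)\|_m^2+\int_0^T\big(\|u\|_{m+1}^2+\|u_t\|_{m-1}^2\big)\,\mathrm dt.\tag{2.2}
$$
To see that the constant is independent of $T$, extend $u$ to $\mathbb T^2\times\mathbb R$ and differentiate its squared $H^m$ norm in time.

**Linear transport.** Let $U\in CH^3$ be divergence-free and vanish on $\partial\Omega$. Its flow $X$ is $C^1$ and preserves $\overline\Omega$ and volume. By a change of variables, if $\psi\in CL^2$ and $D_t\psi\in L^1L^2$ in the sense of distributions, then $\partial_t(\psi\circ X)=(D_t\psi)\circ X$.

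If also $\|U\|_{L^1H^4}\lesssim1$, $\theta_0\in H^4$ and $S\in L^1H^4$, then the solution of $D_t\theta=S$, $\theta(0)=\theta_0$ lies in $CH^4$, and
$$
\|\theta\|_{L^\infty H^4}\lesssim\|\theta_0\|_4+\|S\|_{L^1H^4}.\tag{2.3}
$$
On $\mathbb R^3$ this is [7, Theorems 3.14 and 3.19]. To reduce to that case, extend $U,S,\theta_0$ across $\partial\Omega$, and cut them off outside a bounded set containing all trajectories that meet one period cell.

### 2.2 Elliptic estimates

For $u\in V$, the function $w_u=-I\operatorname{div}_hu$ vanishes on $\partial\Omega$. For $P$ independent of $z$, we have
$$
\|w_u\|_j\lesssim\|\nabla_hu\|_j,\qquad \langle\nabla_hP,u\rangle=0,\qquad \langle I\nabla_h\phi,u\rangle=-\langle\phi,w_u\rangle .\tag{2.4}
$$
The first bound holds because $I$ is bounded on $H^j$. The two identities are integrations by parts.

Part (b) of the next lemma is due to Ziane [8]. In a flat channel it has a short proof, which we include.

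**Lemma 2.**

(a) *If $m\ge2$ and $u\in H^m$, then $\|u\|_m\lesssim\|\Delta\partial_z^{m-2}u\|+\|\Lambda^mu\|$. No boundary condition is needed.*

(b) *Let $m\ge0$, $F\in H^m$ and $u\in V$. Suppose that $\langle\nabla u,\nabla\phi\rangle=\langle F,\phi\rangle$ for all $\phi\in V$. Then $-\Delta u+\nabla_hP=F$ for some $P$ independent of $z$, and $\|u\|_{m+2}+\|\nabla_hP\|_m\lesssim\|F\|_m$.*

*Proof.* (a) Let $u_k(z)$ be a horizontal Fourier coefficient of $u$, and let $\lambda=(1+|k|^2)^{1/2}$. Interpolation on $(0,1)$ and Young's inequality give
$$
\lambda^{m-j}\|u_k^{(j)}\|_{L^2}\le\epsilon\|u_k^{(m)}\|_{L^2}+C_\epsilon\lambda^m\|u_k\|_{L^2}\qquad(0\le j<m).
$$
Write $u_k^{(m)}=(\Delta\partial_z^{m-2}u)_k+|k|^2u_k^{(m-2)}$ and absorb the last term using the case $j=m-2$. Then sum the squares over $j$ and $k$.

(b) Truncation in horizontal frequency preserves $V$ and the equation, so we may assume that there are finitely many modes. Testing with $\Lambda^{2m+2}u$ and using Poincaré's inequality gives $\|\Lambda^{m+2}u\|\lesssim\|F\|_m$.

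The $k$-th coefficient of $F+\Delta u$ annihilates every $\phi\in C_c^\infty(0,1)^2$ with $k\cdot\int_0^1\phi=0$. It is therefore a constant multiple of $k$. Hence $F+\Delta u=\nabla_hP$, and these ordinary differential equations show that $u\in H^{m+2}$.

Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. Then
$$
\nabla_hP=\int_0^1(\chi F+\chi\Delta_hu+\chi''u)\,\mathrm dz .
$$
So $\|\nabla_hP\|_m\lesssim\|F\|_m$, and hence $\|\Delta u\|_m\lesssim\|F\|_m$. Now apply (a). ∎

### 2.3 The solution class

Let $\mathbb V_T$ be the space of $V$-valued functions on $[0,T]$ with finite norm
$$
\|v\|_{\mathbb V_T}^2=\sum_{j=0}^2\Big(\|\partial_t^jv\|_{L^\infty H^{4-2j}}^2+\|\partial_t^jv\|_{L^2H^{5-2j}}^2\Big).
$$
A *strong solution* on $[0,T]$ is a solution of (1.1) with $\theta\in C([0,T];H^4\cap H_0^2)$, $v\in\mathbb V_T$ and $v_{tt}\in CL^2$. Its size is
$$
\mathcal N(T)=\|\theta\|_{L^\infty H^4}+\|v\|_{\mathbb V_T}.
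$$
By (2.2) and the equations, $v\in CH^4$, $v_t\in CH^2$, $\theta_t\in CH^3$ and $\nabla q\in CH^2$. So strong solutions are classical.

We write the momentum equation as
$$
\rho v_t-\Delta v+\nabla_hP=F,\qquad F=F[\theta,v]:=I\nabla_h\theta-\rho\,(U\cdot\nabla v+fv^\perp).\tag{2.5}
$$
Suppose only that $D_t\rho=0$ and $\|\theta\|_{L^\infty H^4}+\|v\|_{\mathbb V_T}\lesssim r\le1$. Then $\theta_t=-U\cdot\nabla\rho$ and $\theta_{tt}=-U_t\cdot\nabla\rho-U\cdot\nabla\theta_t$. The product rule, (2.1) and (2.4) give, for almost every $t$,
$$
\|U\|_3+\|U_t\|_1+\|\theta_t\|_3+\|\theta_{tt}\|_1\lesssim r,\tag{2.6}
$$
$$
\|F\|_3+\|F_t\|_1+\|F_{tt}\|\lesssim r+r\|v_{tt}\|_1 .\tag{2.7}
$$
The last term in (2.7) comes from $\rho(U_{tt}\cdot\nabla v+U\cdot\nabla v_{tt})$.

## 3. The global estimate

Define a low-order and a high-order dissipation norm:
$$
d=\big(\|\nabla\nabla_hv\|^2+\|\nabla v_t\|^2+\|\nabla v_{tt}\|^2\big)^{1/2},\qquad \mathcal D=\|v\|_5+\|v_t\|_3+\|v_{tt}\|_1 .
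$$
Clearly $d\lesssim\mathcal D$. With $b=-\partial_z\rho$ and a small constant $\kappa>0$ fixed in Step 2, define the energies
$$
E=\int_\Omega\Big(\frac{|\nabla_h\theta|^2}{b}+\rho|\nabla_hv|^2+\kappa\rho|v_t|^2+\kappa^2\rho|v_{tt}|^2\Big),\qquad
\mathcal H=\int_\Omega\frac{|\Delta_h^2\theta|^2+|\Delta\partial_z^2\theta|^2}{b}.
$$

**Proposition 3.** *There is $\delta\in(0,1)$ such that every strong solution with $\mathcal N(T)\le\delta$ satisfies, almost everywhere on $[0,T]$,*
$$
E'+c\,d^2\le C\mathcal D^2E,\tag{A}
$$
$$
E\le C\,d\,\mathcal D,\tag{B}
$$
$$
\mathcal H'+c\,\mathcal D^2\le Cd^2+C\mathcal H^{1/2}d^{5/9}\mathcal D^{4/9}.\tag{C}
$$
*With $N_0=N+\|v_t(0)\|_2+\|v_{tt}(0)\|$, it also satisfies*
$$
\mathcal N(T)^2+\sup_{[0,T]}(1+t)^2E+\int_0^T(1+t)^2d^2\,\mathrm dt\lesssim N_0^2 .\tag{D}
$$

The proof occupies the rest of this section. For small $\delta$, both $\rho$ and $b$ lie between two positive constants, and (2.6) holds with $r=\delta$.

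Put $A=D_tv+fv^\perp$ and $G=\rho A$. The momentum equation reads
$$
G-\Delta v+\nabla_hP=I\nabla_h\theta .\tag{3.1}
$$
Applying $\partial_z$, and then $\operatorname{div}_h$, gives
$$
\nabla_h\theta=\partial_zG-\Delta\partial_zv,\qquad \Delta\partial_z^2w=\Delta_h\theta-\partial_z\operatorname{div}_hG .\tag{3.2}
$$

All density estimates use the following inequality. Suppose that $\psi\in CL^2$ and $D_t\psi=b\phi-R$, with $\phi,R\in L^1L^2$. We have $D_tb=\partial_zU\cdot\nabla\rho$ and $\partial_zw=-\operatorname{div}_hv$, so $|D_tb|\lesssim|\nabla v|$. The chain rule along the flow shows that $\int\psi^2/b$ is absolutely continuous in $t$, and
$$
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\frac{\psi^2}{b}\le\langle\psi,\phi\rangle+C\int_\Omega\big(|R||\psi|+|\nabla v|\psi^2\big).\tag{3.3}
$$

### Step 1. Bounds at a fixed time

Since $v$ and $\partial_zv$ are bounded and $\|w\|\lesssim\|\nabla_hv\|$, we have $\|D_tv\|\lesssim\|v_t\|+\|\nabla_hv\|$. Test (3.1) with $\bar v\in V$. As $\bar v^\perp\cdot\bar v=0$, this gives
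$$
\|\partial_z\bar v\|^2=-\langle\rho(D_tv+f\tilde v^\perp),\bar v\rangle .
$$
Together with $\|\tilde v\|_j\lesssim\|\nabla_hv\|_j$ and Poincaré's inequality, we obtain
$$
\|v\|+\|G\|\lesssim\|v_t\|+\|\nabla_hv\|,\qquad \|v\|_1\lesssim d .\tag{3.4}
$$

By (2.6), the functions $\rho,\nabla\rho,\theta_t,U,\nabla v$ are bounded in $H^3$. Multiplication by any of them is therefore bounded on $H^j$ for $j\le3$. Hence
$$
\begin{aligned}
\|A\|_j+\|G\|_j&\lesssim\|v_t\|_j+\|v\|_{j+1}&&(j\le3),\\
\|A_t\|_j+\|G_t\|_j&\lesssim\|v_{tt}\|_j+\|v_t\|_{j+1}+\|v\|_{j+1}&&(j\le1),\\
\|\theta_t\|_{j+1}&\lesssim\|v\|_{j+2}&&(j\le1).
\end{aligned}\tag{3.5}
$$
Apply Lemma 2(b) to the time derivative of (3.1), first with $m=0$ and then with $m=1$. This yields
$$
\|v_t\|_2\lesssim d+\|v\|_2,\qquad \|v_t\|_3\lesssim d+\|v\|_3 .\tag{3.6}
$$
Interpolation between $\|v\|_1$ and $\|v\|_5$, followed by (3.2), now gives
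$$
\|G\|_3\lesssim d+\|v\|_4\lesssim d^{1/4}\mathcal D^{3/4},\qquad \|\nabla_h\theta\|_2\lesssim\mathcal D .\tag{3.7}
$$

By (3.6) and Lemma 2(a), $\mathcal D\lesssim d+\|\Delta\partial_z^3v\|+\|\nabla_h^5v\|$. By (3.2), $\Delta\partial_z^3v=\partial_z^3G-\partial_z^2\nabla_h\theta$. We absorb $\|G\|_3$ using (3.7) and Young's inequality, and get
$$
\mathcal D\lesssim d+\|\partial_z^2\nabla_h\theta\|+\|\nabla_h^5v\| .\tag{3.8}
$$

### Step 2. Proof of (A)

Let $Z\in\{\partial_1,\partial_2,\partial_t,\partial_t^2\}$. Then $Zv\in V$ and $\|Zv\|_1\lesssim d$. Apply $Z$ to (3.1) and test with $Zv$. By (2.4) and $Zv^\perp\cdot Zv=0$,
$$
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho|Zv|^2+\|\nabla Zv\|^2+\langle Z\theta,Zw\rangle=\langle S_Z,Zv\rangle,\tag{3.9}
$$
where
$$
S_Z=\tfrac12\theta_tZv-(Z\theta)A-\rho\,(ZU\cdot\nabla v+U\cdot\nabla Zv)-\big[2\theta_tA_t+2\rho\,U_t\cdot\nabla v_t\big].
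$$
The bracket is present only for $Z=\partial_t^2$.

The case $Z=\partial_t^2$ needs a justification. The function $y=v_t\in H^1(0,T;V)$ solves $\rho y_t-\Delta y+\nabla_hP_t=F_t-\theta_ty$. The right side lies in $H^1(0,T;L^2)$ by (2.6) and (2.7). Take a difference quotient of this equation in time, test it with the difference quotient of $y$, and pass to the limit. This gives (3.9) in the sense of distributions. The other terms of (3.9) are integrable and $v_{tt}\in CL^2$, so $\int\rho|v_{tt}|^2$ is absolutely continuous.

Up to a bounded factor, each term of $S_Z$ is a product of two functions:

- one of $Zv,\ A,\ A_t,\ ZU,\ \nabla Zv,\ \nabla v_t$, which is $O(d)$ in $L^2$ by (2.4), (3.4) and (3.5);
- one of $\theta_t,\ Z\theta,\ \nabla v,\ U,\ U_t$, which is $O(\delta)$ in $H^1$ by (2.6).

Hölder's inequality with exponents $2,4,4$ therefore gives $|\langle S_Z,Zv\rangle|\lesssim\delta d^2$.

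It remains to treat $\langle Z\theta,Zw\rangle$. For $i=1,2$, the density equation gives
$$
D_t\partial_i\theta=b\,\partial_iw-\partial_iv\cdot\nabla_h\theta .
$$
When we add (3.3) with $\psi=\partial_i\theta$ to (3.9) with $Z=\partial_i$, the term $\langle\partial_i\theta,\partial_iw\rangle$ cancels. By (3.4) and (3.7), the error in (3.3) is at most
$$
C\int_\Omega|\nabla v||\nabla_h\theta|^2\lesssim\|\nabla v\|\,\|\nabla_h\theta\|_{L^\infty}\|\nabla_h\theta\|\lesssim d\,\mathcal D\,E^{1/2}.
$$

For $Z=\partial_t$ and $Z=\partial_t^2$ we simply use $|\langle Z\theta,Zw\rangle|\le\frac12\|\nabla Zv\|^2+C\|Z\theta\|^2$. The identities $\theta_t=bw-v\cdot\nabla_h\theta$ and $\theta_{tt}=-U_t\cdot\nabla\rho-U\cdot\nabla\theta_t$ give
$$
\|\theta_t\|\lesssim\|\nabla\nabla_hv\|+\delta d,\qquad\|\theta_{tt}\|\lesssim\|\nabla v_t\|+\delta d .
$$
Summing with the weights $1,\kappa,\kappa^2$, we obtain
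$$
\tfrac12E'+(1-C\kappa)\|\nabla\nabla_hv\|^2+\kappa\big(\tfrac12-C\kappa\big)\|\nabla v_t\|^2+\tfrac{\kappa^2}2\|\nabla v_{tt}\|^2\le C\delta d^2+Cd\,\mathcal DE^{1/2},
$$
with $C$ independent of $\kappa\le1$. Fix $\kappa$ small, and then take $\delta$ small. Young's inequality gives (A).

### Step 3. Proof of (B)

The velocity terms in $E$ are $\lesssim d^2\lesssim d\,\mathcal D$. For the density term, pair the first identity in (3.2) with $\nabla_h\theta\in H_0^2$ and integrate by parts. By (3.4) and (3.7),
$$
\|\nabla_h\theta\|^2=-\langle G,\partial_z\nabla_h\theta\rangle-\langle\nabla v,\nabla\partial_z\nabla_h\theta\rangle\lesssim d\,\|\nabla_h\theta\|_2\lesssim d\,\mathcal D .
$$

### Step 4. Proof of (C)

Let $L_1=\Delta_h^2$ and $L_2=\Delta\partial_z^2$. Since $\theta\in H_0^2$, we have $\|\theta\|^2\lesssim\|\nabla\partial_z\theta\|^2=\langle L_2\theta,\theta\rangle$. With Lemma 2(a), this shows that
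$$
\|\theta\|_4^2\lesssim\mathcal H\lesssim\|\theta\|_4^2 .\tag{3.10}
$$

*Lower-order quantities.* Put $a=d^{5/9}\mathcal D^{4/9}$, and note that $d\lesssim a$. Interpolation gives
$$
\|v\|_{25/9}\lesssim\|v\|_1^{5/9}\|v\|_5^{4/9}\lesssim a,\qquad \|\nabla_hv\|_{7/3}\lesssim\|\nabla_hv\|_1^{5/9}\|\nabla_hv\|_4^{4/9}\lesssim a .
$$
Since $25/9>5/2$, the first bound controls $\|v\|_{W^{1,\infty}}$. The second gives
$$
\sup_z\|w(\cdot,z)\|_{H^{7/3}(\mathbb T^2)}\le\int_0^1\|\operatorname{div}_hv(\cdot,z)\|_{H^{7/3}(\mathbb T^2)}\,\mathrm dz\lesssim a .
$$
On $\mathbb T^2$ we have $H^{7/3}\subset W^{2,3}\subset W^{1,\infty}$, which takes care of the horizontal derivatives of $w$. For the other derivatives we use $\partial_zw=-\operatorname{div}_hv$. Thus
$$
\|U\|_{W^{1,\infty}}+\|\nabla^2w\|_{L^3}+\|\partial_zw\|_2\lesssim a .\tag{3.11}
$$
Also, by (2.1) and (3.6),
$$
\|G\|_2\lesssim\|v_t\|_2+\|v\|_2+\|U\|_2\|\nabla v\|_2\lesssim a+\mathcal D^2 .\tag{3.12}
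$$

*The commutator.* Let $\partial^\alpha$ be one of the monomials in $L_1$ or $L_2$. Applying it to $\theta_t+U\cdot\nabla\rho=0$ gives $D_t\partial^\alpha\theta=b\,\partial^\alpha w-R_\alpha$, where
$$
R_\alpha=w\,\partial^\alpha\rho_s'+\partial^\alpha v\cdot\nabla_h\theta+\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta U\cdot\nabla\partial^{\alpha-\beta}\rho .
$$
We claim that $\|R_\alpha\|\lesssim a+\mathcal D^2$. There are three kinds of terms.

1. The first term and the terms with $|\beta|=1$ are bounded by $C\|U\|_{W^{1,\infty}}(\|\rho_s\|_5+\|\rho\|_4)\lesssim a$.
2. Suppose that $j\ge2$ derivatives fall on the velocity and at least one horizontal derivative falls on the density. This includes $\partial^\alpha v\cdot\nabla_h\theta$. The two factors lie in $H^{4-j}$ and $H^{j-2}$. By (2.1) and (3.7), the product is bounded by $C\|U\|_4\|\nabla_h\theta\|_2\lesssim\mathcal D^2$.
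3. The remaining terms occur only for $L_2$. They have the form $\nabla^2w\,\partial_z^3\rho$ or $\nabla^2\partial_zw\,\partial_z^2\rho$. By (3.11), they are bounded by $\|\nabla^2w\|_{L^3}\|\partial_z^3\rho\|_{L^6}+\|\partial_zw\|_2\|\partial_z^2\rho\|_{L^\infty}\lesssim a$.

This proves the claim. Now (3.3) with $\psi=L_i\theta$, together with $\mathcal H\lesssim1$, gives
$$
\tfrac12\mathcal H'\le\langle L_1\theta,L_1w\rangle+\langle L_2\theta,L_2w\rangle+C\mathcal H^{1/2}(a+\mathcal D^2).\tag{3.13}
$$

*The principal terms.* Test (3.1) with $L_1^2v$ truncated to horizontal frequencies $|k|\le n$. This field belongs to $V$. Use (2.4), move three horizontal derivatives onto $G$, and let $n\to\infty$. The result is
$$
\langle L_1\theta,L_1w\rangle\le-\|\nabla_h^5v\|^2+\|\nabla_h^3G\|\,\|\nabla_h^5v\| .
$$
For $L_2$, use the second identity in (3.2) and integrate by parts, noting that $\Delta_h\theta\in H^2_0$:
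$$
\langle L_2\theta,L_2w\rangle=\langle\Delta\partial_z^2\theta,\Delta_h\theta\rangle-\langle L_2\theta,\partial_z\operatorname{div}_hG\rangle\le-\|\nabla\partial_z\nabla_h\theta\|^2+C\mathcal H^{1/2}\|G\|_2 .
$$
Insert these two bounds into (3.13), and use (3.7), (3.8) and (3.12). We get
$$
\mathcal H'+c\,\mathcal D^2\lesssim d^2+d^{1/4}\mathcal D^{7/4}+\mathcal H^{1/2}\mathcal D^2+\mathcal H^{1/2}a .
$$
Young's inequality handles the second term on the right. The third is absorbed for small $\delta$, since $\mathcal H^{1/2}\lesssim\delta$. This proves (C).

### Step 5. Proof of (D)

For constants $M,K\ge1$, put $\tau=K+t$ and
$$
\mathcal L=\tau^2E+M\mathcal H .
$$
Use (A) for $\tau^2E'$, (B) for $2\tau E$, and (C) for $\mathcal H'$. Since $d^{5/9}\mathcal D^{4/9}\le\tau^{-5/9}(\tau d+\mathcal D)$, we obtain
$$
\begin{aligned}
\mathcal L'+c(\tau d)^2+cM\mathcal D^2\le{}& 2C(\tau d)\mathcal D+\frac{CM}{K^2}(\tau d)^2\\
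&+CM\tau^{-5/9}\mathcal H^{1/2}(\tau d+\mathcal D)+C\mathcal D^2\mathcal L .
\end{aligned}
$$
Choose $M$ so large that the first term on the right is at most $\frac c4\big((\tau d)^2+M\mathcal D^2\big)$. Then choose $K$ with $CM/K^2\le c/4$. By Young's inequality, the third term is at most $\frac c4\big((\tau d)^2+\mathcal D^2\big)+C'\tau^{-10/9}\mathcal H$. Hence
$$
\mathcal L'+\frac c4\big((\tau d)^2+\mathcal D^2\big)\le C''\big(\tau^{-10/9}+\mathcal D^2\big)\mathcal L .
$$
The integral of the coefficient on the right is bounded independently of $T$, because $\int_0^T\mathcal D^2\,\mathrm dt\lesssim\delta^2$. Gronwall's lemma gives
$$
\sup_{[0,T]}\mathcal L+\int_0^T\big((\tau d)^2+\mathcal D^2\big)\,\mathrm dt\lesssim\mathcal L(0)\lesssim N_0^2 .
$$
In view of (3.10), this bounds everything in (D) except $\sup\|v\|_4$ and $\sup\|v_t\|_2$. These two are bounded by (2.2). Proposition 3 is proved. ∎

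## 4. Local existence and uniqueness

In this section $T\le1$, and the data are admissible with $N$ small. In particular $\rho_0\ge\frac12\min\rho_s$.

The coefficient in (1.3) is bounded below and is bounded in $W^{2,\infty}(\mathbb T^2)$. The right side is the divergence of a field that is $O(N)$ in $H^2$. Elliptic regularity on $\mathbb T^2$ gives $\|\nabla_hP_0\|_2\lesssim N$. Therefore
$$
y_0\in H^2\cap V,\qquad\|y_0\|_2\lesssim N .
$$
Put $\|F\|_{\mathbb F}=\|F\|_{L^2H^3}+\|F_t\|_{L^2H^1}+\|F_{tt}\|_{L^2L^2}$.

**Lemma 4.** *Let $\rho\ge\frac12\min\rho_s$ satisfy $\rho(0)=\rho_0$ and $\|\rho\|_3+\|\rho_t\|_2+\|\rho_{tt}\|_1\lesssim1$ on $[0,T]$. Let $F$ satisfy $F(0)=F_0$ and $\|F\|_{\mathbb F}<\infty$. Then the problem*
$$
\rho u_t-\Delta u+\nabla_hP=F,\qquad u(0)=v_0\tag{4.1}
$$
*has a unique solution $u\in\mathbb V_T$. It satisfies $u_t(0)=y_0$, $u_{tt}\in CL^2$, and*
$$
\|u\|_{\mathbb V_T}\lesssim B:=N+\|F_t(0)\|+\|F\|_{\mathbb F}.
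$$

*Proof.* We solve directly for $y=u_t$. Choose increasing finite-dimensional subspaces $V_n\subset V$ that contain $y_0$ and have dense union. Let $y_n\in H^2(0,T;V_n)$ solve the linear system of ordinary differential equations
$$
\langle(\rho y_n)_t,\phi\rangle+\langle\nabla y_n,\nabla\phi\rangle=\langle F_t,\phi\rangle\quad(\phi\in V_n),\qquad y_n(0)=y_0 .\tag{4.2}
$$
At $t=0$, take $\phi=y_n'(0)$ and use $\langle\nabla y_0,\nabla\phi\rangle=-\langle\Delta y_0,\phi\rangle$. This gives $\|y_n'(0)\|\lesssim B$. Next, differentiate (4.2) in time and take $\phi=y_n'$:
$$
\begin{aligned}
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho|y_n'|^2+\|\nabla y_n'\|^2&=\big\langle F_{tt}-\rho_{tt}y_n-\tfrac32\rho_ty_n',\,y_n'\big\rangle\\
&\lesssim\|F_{tt}\|^2+\|\nabla y_n\|^2+\|y_n'\|^2 .
\end{aligned}
$$
Add the inequality $\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla y_n\|^2\le\frac12\|\nabla y_n'\|^2+\frac12\|\nabla y_n\|^2$ and apply Gronwall's lemma. We get
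$$
\|y_n\|_{L^\infty H^1}+\|y_n'\|_{L^\infty L^2}+\|y_n'\|_{L^2H^1}\lesssim B .
$$

A weak limit $y$ obeys the same bound, has $y(0)=y_0$, and solves (4.2) for all $\phi\in V$. Put $u=v_0+\int_0^ty$. Integrating (4.2) in time and using (1.2) gives the weak form of (4.1). Lemma 2(b) supplies the pressure and the bounds
$$
\|y\|_3\lesssim\|F_t-(\rho y)_t\|_1,\qquad\|u\|_5\lesssim\|F-\rho y\|_3 .
$$
With (2.2), these give $\|u\|_{\mathbb V_T}\lesssim B$ and $y\in CH^2$.

Let $\mathbb P$ be the orthogonal projection onto the $L^2$ closure of $V$. On that space the operator $\phi\mapsto\mathbb P(\rho(t)\phi)$ is coercive and norm-continuous in $t$. Hence
$$
u_{tt}=(\mathbb P\rho)^{-1}\mathbb P(F_t+\Delta y-\rho_ty)\in CL^2 .
$$
For uniqueness, test the equation for the difference of two solutions with that difference, and apply Gronwall's lemma. ∎

**Proposition 5.** *There are $T_0,\varepsilon_1,C_1>0$ such that all admissible data with $N\le\varepsilon_1$ have a strong solution on $[0,T_0]$ with $\mathcal N(T_0)\le C_1N$. On any time interval, a strong solution coincides with every Lipschitz solution that has the same data.*

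*Proof.* For $N\le r\le1$, let
$$
\mathcal B=\{v\in\mathbb V_T:\ \|v\|_{\mathbb V_T}\le r,\ v(0)=v_0,\ v_t(0)=y_0\}.
$$
By weak-$*$ compactness, $\mathcal B$ is complete in the metric of $L^2H^1$.

*The map.* Given $v\in\mathcal B$, solve $D_t\theta=-\rho_s'w$ with $\theta(0)=\theta_0$. Since $\|U\|_{L^2H^4}\lesssim r$ and $\rho_s'\in H^4$, (2.3) gives $\theta\in CH^4$ and $\|\theta\|_4\lesssim r$. The density $\rho$ is transported, so $\rho\ge\min\rho_0$.

On $\partial\Omega$ we have $U=0$ and $\partial_zw=0$. So $\theta_t=0$ there, which gives $\theta=0$. Then $\partial_z\theta_t=-\partial_zv\cdot\nabla_h\theta=0$ there as well. Hence $\theta(t)\in H_0^2$.

Let $\Phi(v)$ be the solution of (4.1) with this $\rho$ and with $F=F[\theta,v]$. Lemma 4 applies by (2.6), and (2.7) gives $\|F\|_{\mathbb F}\lesssim(\sqrt T+r)r$. The value $F_t(0)$ depends only on $\theta_0,v_0,y_0$, and $\|F_t(0)\|\lesssim N$. Thus, for some $C_0\ge1$,
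$$
\|\Phi(v)\|_{\mathbb V_T}\le C_0N+C_0(\sqrt T+r)r .
$$
Lemma 4 with $\rho\equiv\rho_0$ and $F\equiv F_0$ produces a function with the required initial values. After enlarging $C_0$, its norm is at most $C_0N$.

Take $r=2C_0N$, and take $T$ and $N$ so small that $C_0(\sqrt T+r)\le\frac12$. Then $\mathcal B$ is nonempty and $\Phi(\mathcal B)\subset\mathcal B$.

*Contraction.* Let $u^i=\Phi(v^i)$ for $i=1,2$, and denote differences by a hat, as in $\hat v=v^1-v^2$. Then
$$
\hat\rho_t+U^1\cdot\nabla\hat\rho=-\hat U\cdot\nabla\rho^2,\qquad \rho^1\hat u_t-\Delta\hat u+\nabla_h\hat P=I\nabla_h\hat\rho-S,
$$
where
$$
S=\hat\rho\,\big(u^2_t+U^2\cdot\nabla v^2+f(v^2)^\perp\big)+\rho^1\big(\hat U\cdot\nabla v^2+U^1\cdot\nabla\hat v+f\hat v^\perp\big).
$$
The first equation gives $\|\hat\rho\|_{L^\infty L^2}\lesssim\sqrt T\,\|\hat v\|_{L^2H^1}$. Also $\|S\|\lesssim\|\hat\rho\|+\|\hat v\|_1$. Test the second equation with $\hat u$, and use (2.4) and Young's inequality:
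$$
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho^1|\hat u|^2+\|\nabla\hat u\|^2\lesssim\|\hat\rho\|^2+T\|\hat v\|_1^2+T^{-1}\|\hat u\|^2 .
$$
Gronwall's lemma on an interval of length $T$ yields
$$
\|\hat u\|_{L^2H^1}\lesssim\sqrt T\,\|\hat v\|_{L^2H^1}.\tag{4.3}
$$
So $\Phi$ is a contraction for a small fixed $T=T_0$. Its fixed point is the required strong solution.

*Uniqueness.* The proof of (4.3) uses only a positive lower bound for $\rho^1$ and the space-time Lipschitz norms of $\rho^i,v^i,u^i$. It therefore applies with $u^i=v^i$ to a strong solution and a Lipschitz solution, with a constant depending on those quantities. The two solutions agree on a short interval of fixed length, and by iteration on the whole interval. The equation then determines the normalized pressure. ∎

## 5. Proof of Theorem 1

*Global existence.* For small $N$, Proposition 5 gives a strong solution on $[0,T_0]$ with $\mathcal N(T_0)\le C_1N\le\delta$. In particular $N_0\lesssim N$. By (D), there is a constant $C_2$ such that, for any continuation of this solution,
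$$
\mathcal N(T)\le\delta\quad\Longrightarrow\quad\mathcal N(T)\le C_2N .
$$
Choose $\varepsilon_0$ so that also $C_2\varepsilon_0\le\varepsilon_1$ and $(1+C_1)C_2\varepsilon_0\le\delta$.

Suppose that the solution exists on $[0,nT_0]$ with $\mathcal N(nT_0)\le\delta$. Its state at time $nT_0$ has size at most $C_2N\le\varepsilon_1$. This state is admissible, because the acceleration (1.2) computed from it is $v_t(nT_0)\in V$.

Proposition 5 continues the solution to time $(n+1)T_0$. The functions $\theta,v,v_t$ match at the junction. So does $v_{tt}$, by the last formula in the proof of Lemma 4. The result is a strong solution with
$$
\mathcal N((n+1)T_0)\le(1+C_1)C_2N\le\delta .
$$
By induction the solution is global, and (D) holds for every $T$. This proves (1.4) and the boundary conditions on $\theta$. Uniqueness is part of Proposition 5.

*Decay.* Lemma 2(b), (3.1) and (3.4) give
$$
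\|v\|_2\lesssim\|G\|+\|\nabla_h\theta\|\lesssim E^{1/2}.
$$
Also $\|\tilde\theta\|\le l\|\nabla_h\theta\|$. So the left side of (1.5) is $\lesssim E^{1/2}$, and (1.5) follows from (D).

Finally, (B) and (D) give $\int_0^\infty tE\,\mathrm dt\lesssim\int_0^\infty (td)\,\mathcal D\,\mathrm dt<\infty$. By (A) and Gronwall's lemma, $E(t)\lesssim E(s)$ for $s\le t$. Therefore
$$
t^2E(t)\lesssim\int_{t/2}^tsE(s)\,\mathrm ds\longrightarrow0\qquad(t\to\infty).
$$
This completes the proof. ∎

The limit of the density now follows in a few lines. This recovers the $H^s$ convergence in [1, Theorem 1.2]. The identification of the limit as a rearrangement goes back to [3].

**Corollary 6.** *Let $\rho_0^*$ be the nonincreasing function of $z$ that is equimeasurable with $\rho_0$ on $\Omega$. Then, for $0\le s\le4$,*
$$
\|\rho(t)-\rho_0^*\|_s\le C_sN(1+t)^{-(1-s/4)} .
$$

*Proof.* The flow preserves volume, so $\rho(t)^*=\rho_0^*$. Since $b>0$, the mean $\bar\rho(t)$ is decreasing and equals its own rearrangement. Rearrangement does not increase $L^2$ distances, by the Hardy–Littlewood inequality $\int\phi\psi\le\int\phi^*\psi^*$. Hence
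$$
\|\rho_0^*-\bar\rho(t)\|\le\|\rho(t)-\bar\rho(t)\|=\|\tilde\theta(t)\| .
$$
So $\|\rho(t)-\rho_0^*\|\le2\|\tilde\theta(t)\|$, and (1.5) gives the case $s=0$. By (1.4) and weak compactness, $\|\rho_0^*-\rho_s\|_4\lesssim N$, which gives the case $s=4$. The other cases follow by interpolation. ∎
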